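\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\E}{\mathbb{E}}

\title{Monotone Influence Propagation Stabilizes\\ in Quadratic Time under a Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long influence propagation takes to stabilize when the nodes act in a random order. On weighted graphs, majority processes can last exponentially long under an adversarial or a synchronous order. We prove that under a random order, from any initial state, they take at most $2n^2$ rounds and $O(n^2\log n)$ switches in expectation. The result holds for every monotone update rule. It covers arbitrary nonnegative weights, directed influence and proportional switching, and it extends to best-response dynamics in supermodular games. It also answers a question of Ferraioli, Goldberg and Ventre.

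The quadratic number of rounds is tight, even on undirected graphs and from a uniform random initial state. Weighted minority processes, which are not monotone, can need exponential time from a random initial state in every order. Finally, if switches in the two directions happen at slightly different speeds with a random ratio, then in any monotone two-color process each node switches only $O(\log n)$ times in expectation.
\end{abstract}

\section{Introduction}

Many systems consist of agents that repeatedly adapt to their neighbors. In a \emph{majority process}, a node adopts the color that carries the most weight in its neighborhood, as in the spread of an opinion or a technology. In a \emph{minority process}, it adopts the color that carries the least weight, as in the choice of a wireless frequency. The first question about such a process is how long it runs before every node is content.

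The worst-case answers are discouraging. On unweighted graphs the number of switches can be quadratic, and on weighted graphs it can be exponential. However, the examples rely on a carefully chosen initial state and a carefully chosen order of updates. It is natural to hope that a little randomness removes them.

Papp and Wattenhofer \cite{PW21} tested this hope by randomizing the initial state of an unweighted graph, while leaving the order to an adversary. They obtained $O(n\log n)$ steps when a node switches only if a fraction $\frac{1+\lambda}{2}$ of its neighbors disagree with it, for $\lambda>\frac12$. For $\lambda<\frac13$ the process can remain superlinear, and if any improvement triggers a switch, it can remain quadratic.

In this paper we randomize the order. Every node wakes up at the rings of its own Poisson clock of rate $1$, and a \emph{round} is one unit of time. Equivalently, the next node to switch is uniform among those that want to. This is the standard model of agents that act without coordination. To our knowledge, no subexponential bound was known for it even for majority processes on undirected weighted graphs, where Ferraioli, Goldberg and Ventre \cite{FGV} asked whether exponentially many steps may be needed.

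We show that one property is enough for fast stabilization. A rule is \emph{monotone} if turning some nodes black never makes any node prefer white. Our results are the following.

\begin{itemize}
\item Every monotone two-color process on $n$ nodes stabilizes in at most $2n^2$ rounds and $O(n^2\log n)$ switches in expectation, from every initial state (Theorem~\ref{th:main}). The bound does not depend on the weights, and the process need not have a potential function. With $m$ ordered colors, the number of rounds is at most $2n^2(m-1)^2$.

\item If switches to black and to white have rates $e^{\theta}$ and $e^{-\theta}$, for one number $\theta$ drawn uniformly from a fixed small interval, then the expected number of switches drops to $O(n\log n)$ (Theorem~\ref{th:speed}). For majority processes, this is the bound that \cite{PW21} obtains for $\lambda>\frac12$, but now for every $\lambda$, all weights and every initial state.

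\item With equal rates, $\Omega(n^2)$ rounds and switches can be necessary for a majority process on an undirected weighted graph, even from a random initial state (Theorem~\ref{th:lower}). For weighted minority processes, a random initial state and a random order together still allow exponential time (Theorem~\ref{th:minority}).
\end{itemize}

\section{Related work}

On unweighted graphs, the number of conflicting edges gives an $O(n^2)$ bound on the number of steps. Lower bounds for majority processes appear in \cite{FKW}, and the worst-case exponent under proportional switching is determined in \cite{PW20}. Random initial states are treated for general graphs in \cite{PW21}. There is also a large literature on particular graph classes; see \cite{GS} for a recent result on random graphs.

With weights, majority processes can take exponential time under synchronous updates \cite{KPW} and under an adversarial sequential order \cite[Theorem 3.6]{FGV}. On directed graphs, deciding whether the synchronous process stabilizes is PSPACE-complete \cite{CLPT}. Randomness in the schedule does not always help: if each node acts independently with constant probability in every time step, then even a complete bipartite graph can need exponential time \cite{PV}. Weighted minority processes can take exponential time in every order, from a suitable initial state \cite{PW19,MT}.

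For monotone rules, it is classical that \emph{some} short sequence of switches leads to a stable state: first make all possible upward switches, then all downward ones. Results of this kind are known for supermodular games \cite{Topkis,FM} and for Boolean networks without negative cycles \cite{Richard,MRRS}, and there is a fixed schedule of length $O(n^3)$ that stabilizes all monotone Boolean networks \cite{AGRS}. They imply that a random order stabilizes almost surely. Waiting for one particular sequence to occur, however, gives only an exponential bound.

Our upper bound is a stochastic and quantitative counterpart of Hirsch's theorem that cooperative differential equations have no attracting periodic orbits \cite{Hirsch}. Comparing update schedules of a monotone system is the idea behind the censoring inequality of Peres and Winkler \cite{PeresWinkler}, although the comparison we use is a different one. We combine it with the standard semigroup formula for the variance \cite{BGL}, through a Cauchy--Schwarz step of the kind used in kinetic uncertainty relations \cite{DB}. The idea of forcing a graph into a chosen coloring and then releasing it, which we use in the lower bounds, comes from \cite{PW21}.

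\section{Model definition and tools}

\subsection{Preliminaries}

Let $V$ be a set of $n$ nodes. Node $v$ has a color $x_v\in\{0,\dots,m_v-1\}$, and $\Omega$ is the set of all colorings, or \emph{states}. We order states coordinatewise and write
\[
|x|=\sum_v x_v, \qquad H=\sum_v (m_v-1).
\]
With two colors, $0$ is white, $1$ is black, and $H=n$.

A \emph{rule} is a map $F:\Omega\to\Omega$. Node $v$ is \emph{switchable} in $x$ if $F_v(x)\ne x_v$, and switching it replaces $x_v$ by $F_v(x)$. The switch is \emph{upward} if it increases $x_v$ and \emph{downward} otherwise. A state without switchable nodes is \emph{stable}. The rule is \emph{monotone} if $x\le y$ implies $F(x)\le F(y)$. Note that $F_v$ may depend on $x_v$.

In the \emph{random order} model, each switchable node switches at rate $1$. We also consider general positive rates, $\alpha_v$ for the upward and $\beta_v$ for the downward switches of $v$. We denote the state at time $t$ by $X_t$, the time at which a stable state is reached by $T$, and the total number of switches by $N$. Thus $T$ counts rounds, and $N$ is the stabilization time in the sense of \cite{PW21}. If instead a uniformly random node is selected in each discrete step, whether or not it is switchable, then the expected number of selections is $n\cdot\E T$.

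\subsection{Switching rules}

For majority and minority processes it is convenient to use the signs $s_v=2x_v-1$. Let $w_{uv}\ge0$ be the weight of the influence of $u\neq v$ on $v$, and let $d_v=\sum_u w_{uv}$. The graph is undirected if $w_{uv}=w_{vu}$. We allow a \emph{bias} $b_v\in\mathbb R$, which is zero unless stated otherwise. The \emph{field} at $v$ is
\[
h_v=b_v+\sum_u w_{uv}s_u \quad\text{(majority)},\qquad\qquad
h_v=b_v-\sum_u w_{uv}s_u \quad\text{(minority)}.
\]
As in \cite{PW21}, we consider two conditions for switching.
\begin{itemize}
\item \emph{Basic switching:} $v$ is switchable if $s_vh_v<0$.
\item \emph{Proportional switching} with $\lambda\in(0,1]$: $v$ is switchable if $d_v>0$ and $s_vh_v\le-\lambda d_v$.
\end{itemize}
In both cases, $v$ wants to be black when $h_v$ is above an upper threshold, wants to be white when $h_v$ is below a lower threshold, and keeps its color otherwise. Hence $F_v$ is nondecreasing in $h_v$ and in $x_v$, and \emph{every majority process is monotone}.

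\subsection{Application of earlier results}

The upper bounds use only elementary facts about finite Markov chains. Two known results are needed for an application and for a lower bound.

A game with linearly ordered finite strategy sets is \emph{supermodular} if the gain of a player from raising its strategy is nondecreasing in the strategies of the others.

\begin{theorem*}[from \cite{Topkis}]
In a supermodular game, the largest best response of each player is a nondecreasing function of the strategies of the other players.
\end{theorem*}

\begin{theorem*}[from \cite{PW19}; see also \cite{MT}]
There are undirected weighted graphs on $n$ nodes, each with a coloring from which every sequence of basic minority switches that ends in a stable state has length $2^{\Omega(n)}$.
\end{theorem*}

\section{Basic observations}

\subsection{Upward updates should come first}

Fix a monotone rule $F$. We split the update of a node into two halves. The map $U_v:\Omega\to\Omega$ replaces $x_v$ by $\max(x_v,F_v(x))$, and the map $D_v$ replaces $x_v$ by $\min(x_v,F_v(x))$. Both maps are monotone, and $D_vx\le x\le U_vx$.

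\begin{lemma}\label{lem:swap}
For all nodes $u,v$ and every state $x$, we have $D_uU_vx\ge U_vD_ux$.
\end{lemma}

\begin{proof}
Let $u\ne v$. The two sides can differ only at $u$ and $v$. Since $D_ux\le x\le U_vx$,
\begin{align*}
(D_uU_vx)_v&=\max(x_v,F_v(x))\ \ge\ \max(x_v,F_v(D_ux))=(U_vD_ux)_v,\\
(D_uU_vx)_u&=\min(x_u,F_u(U_vx))\ \ge\ \min(x_u,F_u(x))=(U_vD_ux)_u.
\end{align*}
Now let $u=v$, and suppose that $F_v(x)\ge x_v$. Then $D_vx=x$, so the right side is $y=U_vx$. As $y\ge x$, we have $F_v(y)\ge F_v(x)=y_v$. Hence $D_vy=y$, and the left side is also $y$. The case $F_v(x)\le x_v$ is symmetric.
\end{proof}

\subsection{Quadratic lower bound on a directed cycle}\label{sec:cycle}

Consider the majority process on a directed cycle, so that each node copies its predecessor under either switching rule. This is a voter model \cite{Liggett}. Start it from a uniform random coloring, with rates $1$.

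There are always as many switchable black nodes as switchable white nodes. Hence $|X_t|$, observed at the switches, is a simple random walk that stops at $0$ or $n$. This gives $\E N=\E[\,|X_0|(n-|X_0|)\,]=n(n-1)/4$.

To bound $T$, take two nodes at distance $\lfloor n/2\rfloor$ and trace their colors at time $t$ backwards. The two traces move around the cycle independently at rate $1$ until they meet, which takes expected time $\lfloor n^2/4\rfloor/2$. If they have not met after time $t$, then the two colors differ with probability $\frac12$. Integrating over $t$ gives $\E T\ge\lfloor n^2/4\rfloor/4$.

\section{Random order: upper bound for monotone processes}\label{sec:upper}

We first describe the idea. In a monotone process, only an upward switch can enable another upward switch, and only a downward switch can enable another downward switch. A long run therefore consists of upward and downward waves that chase each other. If the upward clocks ran slightly faster, the upward waves would gain a lead that grows with time, and the state would be noticeably higher. On the other hand, a slight change of the rates is hard to distinguish from random fluctuations, so it cannot change the expected state by much. These two facts are compatible only if the activity dies out. We make this precise for an infinitesimal change of the rates.

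Throughout the section, $F$ is monotone and the rates $\alpha_v,\beta_v>0$ are arbitrary. For a function $g:\Omega\to\mathbb R$, define
\[
L^+g(x)=\sum_v\alpha_v\bigl(g(U_vx)-g(x)\bigr),\qquad
L^-g(x)=\sum_v\beta_v\bigl(g(D_vx)-g(x)\bigr).
\]
The generator of the process is $L=L^++L^-$. Its semigroup is $P_t=e^{tL}$, so $P_tg(x)=\E[g(X_t)\mid X_0=x]$. We also set
\[
K=L^+-L^-.
\]
We call $g$ \emph{increasing} if $x\le y$ implies $g(x)\le g(y)$. The state $X_t$ is obtained from $X_0$ by applying a random sequence of the monotone maps $U_v$ and $D_v$, whose distribution does not depend on $X_0$. Thus $P_tg$ is increasing whenever $g$ is.

\subsection{Early changes have a larger effect}

The operator $K$ measures the effect of briefly favoring upward switches over downward ones. The next lemma says that the earlier this is done, the larger the effect.

\begin{lemma}\label{lem:early}
If $g$ is increasing and $0\le s\le t$, then $P_tKg\le P_sKP_{t-s}\,g$ in every state.
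\end{lemma}

\begin{proof}
For any function $\phi$, the definitions give
\begin{align*}
L^+L^-\phi(x)&=\sum_{u,v}\alpha_v\beta_u\bigl(\phi(D_uU_vx)-\phi(U_vx)-\phi(D_ux)+\phi(x)\bigr),\\
L^-L^+\phi(x)&=\sum_{u,v}\alpha_v\beta_u\bigl(\phi(U_vD_ux)-\phi(D_ux)-\phi(U_vx)+\phi(x)\bigr).
\end{align*}
If $\phi$ is increasing, Lemma~\ref{lem:swap} shows that the first sum is at least the second. Therefore
\[
(LK-KL)\phi=-2\,(L^+L^--L^-L^+)\phi\le0.
\]
We apply this to the increasing function $\phi=P_{t-s}g$. Since $P_s$ preserves inequalities,
\[
\frac{d}{ds}\,P_sKP_{t-s}\,g=P_s(LK-KL)P_{t-s}\,g\le0.
\]
So the value at $s$ is at least the value at $t$, which is $P_tKg$.
\end{proof}

\subsection{Decay of activity}

Let $q(y,z)$ be the rate of the switch that leads from state $y$ to state $z\ne y$, or $0$ if there is no such switch. Let $R(y)=\sum_z q(y,z)$. Fix an initial state $x$, and define the \emph{activity} at time $t$ as
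\[
A(t)=\E\,R(X_t)=P_tR(x).
\]
The expected number of switches in a time interval is the integral of $A$ over that interval.

\begin{lemma}\label{lem:decay}
For all $t>0$, we have $A(t)\le H^2/(2t)$.
\end{lemma}

\begin{proof}
If $x$ is stable, then $A=0$. Otherwise $A$ is continuous and positive, since the process is still in $x$ at any given time with positive probability.

Let $f(y)=|y|$. An upward switch increases $f$ by at least $1$, and a downward switch decreases it by at least $1$. Hence $Kf\ge R$. Fix $t$ and put $\phi_s=P_{t-s}f$. Lemma~\ref{lem:early} gives, for every $s\in[0,t]$,
\[
A(t)\le P_tKf(x)\le P_sK\phi_s(x)\le \E\sum_z q(X_s,z)\,\bigl|\phi_s(z)-\phi_s(X_s)\bigr|.
\]
Write $\Gamma\phi(y)=\sum_z q(y,z)(\phi(z)-\phi(y))^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
A(t)^2\le A(s)\cdot P_s\Gamma\phi_s(x).
\end{equation}

The last factor integrates to a variance. Indeed, $\Gamma\phi=L(\phi^2)-2\phi L\phi$ and $\frac{d}{ds}\phi_s=-L\phi_s$, so $\frac{d}{ds}P_s(\phi_s^2)=P_s\Gamma\phi_s$. As $f$ takes values in $[0,H]$, we get
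\[
\int_0^tP_s\Gamma\phi_s(x)\,ds=P_t(f^2)(x)-\bigl(P_tf(x)\bigr)^2=\operatorname{Var}|X_t|\le\frac{H^2}{4}.
\]
Let $B(t)=\int_0^t ds/A(s)$. Dividing \eqref{eq:cs} by $A(s)$ and integrating over $s$ yields $A(t)^2B(t)\le H^2/4$, that is,
\begin{equation}\label{eq:ab}
A(t)\le\frac{H}{2\sqrt{B(t)}}\qquad\text{for all }t>0.
\end{equation}
Since $B'=1/A$, this says that $(\sqrt B)'=1/(2A\sqrt B)\ge1/H$. With $B(0)=0$ we obtain $\sqrt{B(t)}\ge t/H$. Substituting this into \eqref{eq:ab} proves the lemma.
\end{proof}

\noindent Our main result now follows.

\begin{theorem}\label{th:main}
Consider any monotone rule in the random order model, from any initial state. Then $\Pr(T>kH^2)\le2^{-k}$ for every integer $k\geq 0$, and
\[
\E T\le2H^2,\qquad \E N\le H^2\,(1+\ln 2n).
\]
In particular, every monotone two-color process stabilizes in at most $2n^2$ rounds and $O(n^2\log n)$ switches in expectation.
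\end{theorem}

\begin{proof}
With all rates equal to $1$, the quantity $R(y)$ is the number of switchable nodes in $y$. Hence $\Pr(T>t)\le A(t)$, and Lemma~\ref{lem:decay} gives $\Pr(T>H^2)\le\frac12$.

Divide time into phases of length $H^2$. The bound holds for every initial state, so by the Markov property each phase ends in a stable state with probability at least $\frac12$, whatever happened before. This proves the tail bound. It also shows that the expected number of phases that begin in an unstable state is at most $2$, so $\E T\le2H^2$.

From any state, the expected number of switches in one phase is at most
\[
\int_0^{H^2}\min\Bigl(n,\frac{H^2}{2t}\Bigr)\,dt=\frac{H^2}{2}\,(1+\ln2n).
\]
Multiplying by the expected number of phases gives the bound on $\E N$.
\end{proof}

\subsection{Consequences}

Theorem~\ref{th:main} applies directly to majority processes with arbitrary weights, directions and biases, under basic or proportional switching. It also applies to minority processes on bipartite graphs, which become majority processes when the colors on one side are inverted.

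In the opinion games of \cite{FGV}, player $v$ has a belief $\mu_v\in[0,1]$, chooses $x_v\in\{0,1\}$, and pays $(x_v-\mu_v)^2+\sum_u w_{uv}(x_u-x_v)^2$. Improving moves are exactly the basic majority switches with bias $b_v=2\mu_v-1$. This answers the question of \cite{FGV} on randomly chosen players. The second part below follows by taking $F$ to be the largest best response.

\begin{corollary}
Let a uniformly random player be selected in each step, starting from any strategy profile.
\begin{enumerate}
\item In an opinion game with arbitrary weights, best-response dynamics reaches a pure Nash equilibrium after at most $2n^3$ selections in expectation.
\item In a supermodular game with at most $m$ strategies per player, playing the largest best response reaches a pure Nash equilibrium after at most $2n^3(m-1)^2$ selections in expectation.
\end{enumerate}
\end{corollary}

Some negative influence can also be allowed. Consider a loopless directed graph on $V$ whose arcs are labeled positive or negative. A two-color rule is \emph{compatible} with this graph if each $F_v$ is nondecreasing in $x_v$ and in the positive in-neighbors of $v$, nonincreasing in the negative in-neighbors, and independent of all other nodes. A directed cycle is \emph{negative} if it has an odd number of negative arcs. If such a cycle exists, then copying and negating along it defines a compatible rule with no stable state. This turns out to be the only obstacle to quadratic stabilization.

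\begin{corollary}
If the graph has no negative cycle, then every compatible rule satisfies $\E T\le2n^2$ in the random order model, from every initial state.
\end{corollary}

\begin{proof}
Process the strongly connected components in topological order. Once all earlier components are stable, they never change again, and the next component $C$ evolves on its own.

Fix a root in $C$. For $v\in C$, let $\sigma_v$ be the product of the signs along a directed walk from the root to $v$. This does not depend on the walk, because every closed walk decomposes into cycles and is therefore positive. Each arc $uv$ in $C$ then has sign $\sigma_u\sigma_v$, so inverting the colors of the nodes with $\sigma_v=-1$ makes the rule on $C$ monotone. By Theorem~\ref{th:main}, $C$ stabilizes within expected additional time $2|C|^2$. These times sum to at most $2n^2$.
\end{proof}

\section{Random speeds: a near-linear upper bound}\label{sec:speed}

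On the directed cycle, stabilization is slow because the upward and downward waves have exactly the same speed. We now show that in every monotone process, slow stabilization requires such a coincidence.

\begin{theorem}\label{th:speed}
Fix a monotone two-color rule on $n\ge2$ nodes, an initial state, and $\delta\in(0,1]$. Draw $\theta$ uniformly from $[-\delta,\delta]$, and let $\alpha_v=e^\theta$ and $\beta_v=e^{-\theta}$ for all $v$. Then each node switches $O(\delta^{-1}\log n)$ times in expectation, and
\[
\Pr(T>t)\le\frac{e\,n}{2\delta t}\qquad\text{for all }t>0.
\]
In particular, $\E N=O(\delta^{-1}n\log n)$.
\end{theorem}

\begin{proof}
Let $x$ be the initial state. The operators $L$, $K$ and $P_t$ now depend on $\theta$, and $\partial_\theta L=K$. Fix a node $v$ and let $g(y)=y_v$. Then $Kg(y)$ is the rate at which $v$ switches in state $y$, so $A_v(t,\theta)=P_tKg(x)$ is the expected switching rate of $v$ at time $t$. By the formula for the derivative of a matrix exponential and by Lemma~\ref{lem:early},
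\[
\partial_\theta P_tg(x)=\int_0^tP_sKP_{t-s}\,g(x)\,ds\ \ge\ t\cdot A_v(t,\theta).
\]
Since $P_tg(x)\in[0,1]$, averaging over $\theta$ gives
\begin{equation}\label{eq:avg}
\E_\theta\,A_v(t,\theta)\le\frac1{2\delta t}.
\end{equation}
All rates lie in $[1/e,e]$, so for each $\theta$ we have $\Pr(T>t\mid\theta)\le e\sum_vA_v(t,\theta)$. With \eqref{eq:avg}, this proves the tail bound.

It remains to count the switches of $v$. For each fixed $\theta$, Lemma~\ref{lem:decay} shows that a phase of length $en^2$ ends in a stable state with probability at least $\frac12$. Let $t_0=en^2(\lceil2\log_2n\rceil+1)$. Then $\Pr(T>t_0)\le1/(2n^2)$, and so $\E\max(T-t_0,0)\le e$. In expectation, $v$ therefore switches at most $e$ times before time $1$, at most $(\ln t_0)/(2\delta)$ times in $[1,t_0]$ by \eqref{eq:avg}, and at most $e^2$ times after $t_0$.
\end{proof}

\section{Lower bound constructions for basic switching}\label{sec:lower}

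We now turn to undirected weighted graphs without biases, started from a uniform random coloring. Throughout this section colors are written as $\pm1$, and in formulas the name of a node stands for its color.

We use biases while describing the constructions, and remove them with \emph{anchors}. In a majority process, two nodes that start with the same color never switch if the edge between them outweighs all other edges together. Two such pairs provide a fixed node of each color. In a minority process, one such pair with opposite colors suffices. A bias $b_v$ is then realized by an edge of weight $|b_v|$ from $v$ to the anchor of the appropriate color.

\subsection{Majority processes}

\begin{theorem}\label{th:lower}
For all sufficiently large $n$, there is an undirected graph on $n$ nodes, with polynomially bounded integer weights, on which the basic majority process in random order satisfies $\E T=\Omega(n^2)$ and $\E N=\Omega(n^2)$ from a uniform random coloring.
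\end{theorem}

We first imitate the two waves of the directed cycle from a chosen initial coloring. We then show how to enforce that coloring.

\paragraph{Lines and chains.}
Let $\ell\ge2$, $J=\lfloor\ell/2\rfloor$ and $w=2\ell+1$. The graph has four \emph{lines}, indexed modulo $4$. Line $i$ is a path $p_{i,0},\dots,p_{i,\ell}$, in which the edge $p_{i,k-1}p_{i,k}$ has weight $w-k$. Lines $1$ and $2$ start at $-1$, and lines $3$ and $0$ start at $+1$.

The \emph{upward chain} consists of nodes $g_j,q_j$ for $1\le j\le J$, all starting at $-1$. We add the edge $g_jq_j$ of weight $3w$, the edges $q_{j-1}g_j$ (for $j>1$) and $q_jp_{j,0}$ of weight $w$, and the edge $g_jp_{j-1,\ell}$ of weight $1$. We choose the bias of $g_j$ so that its field is
\[
w(q_{j-1}-1)+3w(q_j+1)+p_{j-1,\ell},
\]
where the first term is omitted for $j=1$. The \emph{downward chain} $g'_j,q'_j$ is the mirror image: its colors and biases are negated, and its line indices are shifted by $2$. Finally, we choose the bias of $p_{i,0}$ so that this bias and the edges to the chains initially contribute $w\cdot p_{i,0}$ to its field.

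The weights have the following effects, and symmetrically for the downward chain.
\begin{itemize}
\item For $k\ge1$, node $p_{i,k}$ prefers the color of $p_{i,k-1}$. For $k=\ell$, this uses $w-\ell>2J$.
\item Node $q_j$ prefers the color of $g_j$.
\item While $q_j=-1$, node $g_j$ prefers $+1$ exactly if $p_{j-1,\ell}=+1$ and, for $j>1$, also $q_{j-1}=+1$. Once $q_1=\dots=q_j=+1$, it always prefers $+1$.
\item As long as the switches of the two chains alternate on line $i$, starting with a switch away from its initial color, the bias and the chains contribute $\pm w$ to the field of $p_{i,0}$. Each such switch therefore reverses the preference of $p_{i,0}$.
\end{itemize}

Let \emph{upward pass} $j$ be the list of $\ell+3$ switches of $g_j,q_j,p_{j,0},\dots,p_{j,\ell}$ to $+1$. Let \emph{downward pass} $j$ be its mirror image, which uses line $j+2$. Concatenating the passes gives an upward and a downward list, each of length $J(\ell+3)$. Let $N^+$ and $N^-$ be the numbers of switches made so far from the two lists.

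\begin{lemma}\label{lem:tokens}
As long as neither list is finished and $|N^+-N^-|\le\ell+3$ has held throughout, exactly two nodes are switchable: the next node of each list.
\end{lemma}

\begin{proof}
We use induction on the number of switches. Let $j$ and $j'$ be the first unfinished upward and downward passes, so that $|j-j'|\le1$. These passes use different lines. The passes that use a given line have indices increasing by $2$, and they alternate between the two lists. Hence each of them is finished before the next one starts. In particular, line $j$ was entirely $-1$ when upward pass $j$ began. Each line not currently in use is monochromatic and has no switchable node.

Node $p_{j-1,\ell}$ is $+1$, either initially or because of upward pass $j-1$. It can only be changed by the last switch of downward pass $j+1$, which has not happened since $j'\le j+1$. By the properties listed above, the next node of upward pass $j$ is switchable, and the other nodes of this pass are not. Node $g_{j+1}$ is not switchable because $p_{j,\ell}=-1$, and the later nodes $g_k$ are not because $q_{k-1}=-1$. All other nodes of the upward chain have their preferred color. The downward list is symmetric.
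\end{proof}

While Lemma~\ref{lem:tokens} applies, $N^+-N^-$ is a simple random walk, and the waiting time for each switch has mean $\frac12$. By Kolmogorov's inequality, a simple random walk stays within distance $\ell+3$ of the origin for $J(\ell+3)$ steps with probability at least $1-J/(\ell+3)\ge\frac12$. Thus the expected number of switches and the expected number of rounds are both $\Omega(\ell^2)$. The graph has $O(\ell)$ nodes, half of which start with each color.

\paragraph{Enforcing the initial coloring.}
The following lemma completes the proof of Theorem~\ref{th:lower}, after padding with isolated nodes.

\begin{lemma}
Let $G$ be an undirected graph with polynomially bounded integer weights and biases on $n\ge4$ nodes. Let $x$ be a coloring with $n/2$ nodes of each color and at most two switchable nodes. We can add eight nodes and remove the biases, keeping the weights polynomial, so that the following holds. From a uniform random coloring, with probability at least an absolute constant, the basic majority process in random order reaches a state from which it evolves exactly as the process on $G$ from $x$.
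\end{lemma}

\begin{proof}
Let $V^+$ and $V^-$ be the color classes of $x$. Let $M=2+\max_v(|b_v|+d_v)$ and $W=Mn+1$. We add four anchor nodes and four nodes $g^+,q^+,g^-,q^-$.

Join $g^+$ to $q^+$ with weight $W$ and to each node of $V^+$ with weight $1$. Join $q^+$ to each node of $V^-$ with weight $M$. Choose the biases so that the field of $g^+$ is
\[
W(q^++1)+\sum_{v\in V^+}(s_v-1)+1.
\]
Treat $g^-,q^-$ symmetrically. Adjust the biases in $G$ so that the additional field is
\[
M(q^-+1)+(g^+-1)\ \text{ on }V^+,\qquad\quad M(q^+-1)+(g^-+1)\ \text{ on }V^-.
\]
With probability $2^{-8}$, the anchors start with their intended colors, $g^+=q^+=-1$, and $g^-=q^-=+1$. Assume that this happens.

Until $q^+$ or $q^-$ switches, every node of $G$ prefers its color in $x$. Call the node \emph{wrong} if it does not have this color. Node $q^+$ always prefers the color of $g^+$. While $q^+=-1$, node $g^+$ prefers $+1$ exactly when $V^+$ has no wrong node, and once $q^+=+1$ it always does. The same holds symmetrically for $g^-$ and $q^-$.

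With probability at least $\frac12$, there are initially at least two wrong nodes. As long as both classes contain one, only wrong nodes switch, and they follow a uniformly random ordering. By symmetry, the last two nodes of this ordering form a uniformly random pair of nodes of $G$, so they lie in different classes with probability at least $\frac12$. Hence with probability at least $\frac14$, we reach a state with exactly one wrong node in each class.

From there, consider the event that the next six switches are those of the two wrong nodes and then $g^+,g^-,q^+,q^-$. At most three nodes are switchable before each of these steps, so the event has probability at least $3^{-6}$. Afterwards $G$ is colored by $x$, the additional fields are zero, and the added nodes never switch again.
\end{proof}

\subsection{Minority processes}

Without monotonicity, neither kind of randomness prevents exponential stabilization time.

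\begin{theorem}\label{th:minority}
There are undirected weighted graphs on $n$ nodes such that, for at least a $2^{-9}$ fraction of all initial colorings, every sequence of basic minority switches that ends in a stable state has length $2^{\Omega(n)}$.
\end{theorem}

\noindent Taking $\Theta(\log n)$ disjoint copies gives a lower bound of $2^{\Omega(n/\log n)}$ with high probability.

\begin{proof}
Let $G$ and $x$ be a graph on $n$ nodes and a coloring from the theorem of \cite{PW19}, and let $V^\pm$ be the color classes of $x$. Let $M=2+\max_vd_v$ and $W=Mn+1$. We add two anchors and a path $c_1,\dots,c_7$, in which the edge $c_ic_{i+1}$ has weight $W_i=(8-i)W$. We join each node of $V^+$ to $c_1$ with weight $1$ and to $c_6$ with weight $M$. We join each node of $V^-$ to $c_4$ with weight $1$ and to $c_7$ with weight $M$.

Choose the biases so that
\begin{align*}
h_{c_1}&=-W_1(c_2+1)-\sum_{v\in V^+}(s_v-1)-1,\\
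h_{c_4}&=-W_3(c_3+1)-W_4(c_5-1)-\sum_{v\in V^-}(s_v+1)+1,
\end{align*}
and so that the additional field on the nodes of $G$ is
\[
-M(c_6-1)-(c_1+1)\ \text{ on }V^+,\qquad\quad -M(c_7+1)-(c_4-1)\ \text{ on }V^-.
\]
The other five path nodes have no bias. Each of them prefers the color opposite to that of its predecessor, since $W>Mn$.

With probability $2^{-9}$, the anchors start with their intended colors and $c_i=(-1)^{i+1}$ for all $i$. Assume this, and consider any sequence of switches that ends in a stable state. The nodes of $V^+$ prefer $+1$ until $c_6$ switches, and those of $V^-$ prefer $-1$ until $c_7$ switches. Node $c_1$ becomes switchable exactly when all of $V^+$ is $+1$. Node $c_4$ becomes switchable exactly when $c_3$ has switched and all of $V^-$ is $-1$. Neither can switch back: these conditions persist until $c_6$ switches, and by then the switched successors $c_2$ and $c_5$ hold them in place.

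It follows that $c_1,\dots,c_7$ switch in this order, each at most once. The state is not stable before all of them have switched. When $c_6$ switches, $G$ is colored by $x$. From then on the additional field on $V^+$ is zero. The nodes of $V^-$ do not move until $c_7$ switches, after which their additional field is zero as well. Hence the remaining switches within $G$ form a valid sequence from $x$ to a stable state of $G$, and there are $2^{\Omega(n)}$ of them.
\end{proof}

\section{Conclusion}

Under a random order, the worst-case expected stabilization time of monotone two-color processes is $\Theta(n^2)$ rounds. Arbitrary weights, directed influence and general monotone rules are no slower in this sense than majority processes on undirected graphs with polynomial weights. A random ratio between the two switching speeds reduces the number of switches to $O(n\log n)$.

Several questions remain. For the number of switches at equal rates, our bounds of $\Omega(n^2)$ and $O(n^2\log n)$ differ by a logarithmic factor. The lower bound of Section~\ref{sec:cycle} holds for every $\lambda$, but our undirected construction uses weights and basic switching, so unweighted undirected graphs may allow a better bound. Finally, we do not know whether the dependence on the number of colors in Theorem~\ref{th:main} has to be quadratic.

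\begin{thebibliography}{99}

\bibitem{AGRS}
J.~Aracena, M.~Gadouleau, A.~Richard, and L.~Salinas.
Fixing monotone Boolean networks asynchronously.
\emph{Information and Computation}, 274, 2020.

\bibitem{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{CLPT}
D.~Chistikov, G.~Lisowski, M.~Paterson, and P.~Turrini.
Convergence of opinion diffusion is PSPACE-complete.
In \emph{AAAI}, 2020.

\bibitem{DB}
I.~Di Terlizzi and M.~Baiesi.
Kinetic uncertainty relation.
\emph{Journal of Physics A}, 52, 2019.

\bibitem{FGV}
D.~Ferraioli, P.~W. Goldberg, and C.~Ventre.
Decentralized dynamics for finite opinion games.
\emph{Theoretical Computer Science}, 648, 2016. Theorem and question as in Section 3.3 of arXiv:1311.1610.

\bibitem{FM}
J.~W. Friedman and C.~Mezzetti.
Learning in games by random sampling.
\emph{Journal of Economic Theory}, 98, 2001.

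\bibitem{FKW}
S.~Frischknecht, B.~Keller, and R.~Wattenhofer.
Convergence in (social) influence networks.
In \emph{DISC}, 2013.

\bibitem{GS}
G.~Goel and A.~Sah.
Majority dynamics on sparse random graphs.
arXiv:2609.14957, 2026.

\bibitem{Hirsch}
M.~W. Hirsch.
Systems of differential equations that are competitive or cooperative II: Convergence almost everywhere.
\emph{SIAM Journal on Mathematical Analysis}, 16, 1985.

\bibitem{KPW}
B.~Keller, D.~Peleg, and R.~Wattenhofer.
How even tiny influence can have a big impact!
In \emph{FUN}, 2014.

\bibitem{Liggett}
T.~M. Liggett.
\emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{MRRS}
T.~Melliti, D.~Regnault, A.~Richard, and S.~Sen\'e.
On the convergence of Boolean automata networks without negative cycles.
In \emph{AUTOMATA}, 2013.

\bibitem{MT}
B.~Monien and T.~Tscheuschner.
On the power of nodes of degree four in the local max-cut problem.
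In \emph{CIAC}, 2010.

\bibitem{PW19}
P.~A. Papp and R.~Wattenhofer.
Stabilization time in weighted minority processes.
In \emph{STACS}, 2019.

\bibitem{PW20}
P.~A. Papp and R.~Wattenhofer.
A general stabilization bound for influence propagation in graphs.
In \emph{ICALP}, 2020.

\bibitem{PW21}
P.~A. Papp and R.~Wattenhofer.
Stabilization bounds for influence propagation from a random initial state.
In \emph{MFCS}, 2021. arXiv:2107.02076.

\bibitem{PV}
P.~Penna and L.~Viennot.
Independent lazy better-response dynamics on network games.
arXiv:1609.08953, 2016.

\bibitem{PeresWinkler}
Y.~Peres and P.~Winkler.
Can extra updates delay mixing?
\emph{Communications in Mathematical Physics}, 323, 2013.

\bibitem{Richard}
A.~Richard.
Negative circuits and sustained oscillations in asynchronous automata networks.
\emph{Advances in Applied Mathematics}, 44, 2010.

\bibitem{Topkis}
D.~M. Topkis.
Equilibrium points in nonzero-sum $n$-person submodular games.
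\emph{SIAM Journal on Control and Optimization}, 17, 1979.

\end{thebibliography}

\end{document}
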